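\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{Identifiability of Hierarchical Spike and Slab Indian Buffet processes
under an unknown observation kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical Indian Buffet processes (HIBP) model many groups that draw on one
unbounded collection of features. In most applications the features are latent, and
are seen only through an observation kernel that must itself be learned. We show
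that sharing across groups makes the features identifiable, with no assumption on
the kernel other than injectivity on mixtures. For binary HIBP, and for the Bernoulli
HIBP with counts, the law of four observations from a common group determines the
features, of which there may be infinitely many. The number four cannot be lowered.
A competing model of the same kind that reproduces this law, whatever its kernel and
its number of features, may split a true feature but cannot mix two of them. For
binary HIBP with Beta, stable-Beta or generalized gamma specifications, we further
identify almost every base measure, the hyperparameters and the entire kernel, up to
the natural symmetries. Posterior consistency follows. For the Poisson HIBP with
counts, three observations suffice under a stronger condition on the kernel.
\end{abstract}

\section{Introduction}
The Indian Buffet process (IBP) of Griffiths and Ghahramani~\cite{GG} is a prior for
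binary matrices with an unbounded number of columns. It is mostly applied to matrices
that are never observed. A row $z$ lists the features of an item, and the datum $W$ is
drawn from a kernel $\Phi(\cdot\,|z)$, which may be a linear Gaussian model, a sparse
factor model~\cite{KG} or a neural network~\cite{Kessler}. Thibaux and
Jordan~\cite{TJ} introduced the Hierarchical Indian Buffet process (HIBP), in which
groups share features but use them with different frequencies. Building on the spike
and slab framework of James~\cite{James}, James, Lee and Pandey~\cite{JLP} obtained
marginal, posterior and predictive distributions for a general class of such
processes. The Poisson case is developed further in~\cite{JLP2}.

Those results describe the latent matrix. To interpret a fitted feature, or to say
that two groups share it, one must also know that the data determine it. For a single
group and an unknown kernel this fails completely. The data then reveal one mixture
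distribution, and the kernel can absorb changes of the latent coordinates. The usual
remedy is to postulate a form for $\Phi$, and the features are then only as credible
as that form.

We show that the hierarchy removes the need for such a postulate. Suppose only that
different mixing distributions over the patterns $z$ give different distributions of
$W$. Then \emph{four observations per group identify the features}. The sample space
is arbitrary, the noise is unknown and may depend on $z$, the features may interact in
any way, and their number may be infinite. Since the group size stays fixed, neither
the latent rows nor the frequencies of any one group need be estimable. Sharing across
groups therefore does more than improve estimates: it makes the features well defined.

The closest earlier work is of three kinds. The first concerns mixtures observed in
groups. Allman, Matias and Rhodes~\cite{AMR} identify finitely many linearly
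independent nonparametric components from three observations. Vandermeulen and
Scott~\cite{VS} show that four observations exclude competitors of any finite order,
and Wei and Nguyen~\cite{WN} treat parametric components. These results recover an
unstructured list of components. In an HIBP the distribution of a group ranges over a
continuum, and the target is the product structure of the latent state.

The second is nonlinear independent component analysis. It is not identifiable from a
single distribution~\cite{HP}, and the idea that variation across environments can
restore identifiability comes from this literature~\cite{HM,Khem}; see~\cite{Reiz} for
a formulation through exchangeability. The results of~\cite{HM,Khem} concern finitely
many continuous sources and an injective mixing function, without noise or with
additive noise of a given law. They use the whole distribution of the data in each
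environment. Additive noise of unknown law is allowed in~\cite{Halva}, for sources
with temporal or spatial dependence.

The third treats finitely many discrete latent variables, by assuming that the
observed coordinates are conditionally independent and restricting the graph that
joins them to the latent variables~\cite{GD,Kivva,LG}. Among recent multi-group
models, \cite{MK} identifies nonlinear factors through anchor coordinates and Gaussian
noise, and~\cite{Garg} gives a Bayesian treatment of discrete latent variables across
domains. To our knowledge, no earlier result identifies latent features under a
general unknown kernel from groups of bounded size, even for finitely many features.

\subsection{Outline}
Section~2 defines the observed model and isolates a property, indecomposability, that
the features of the standard HIBP possess. Section~3 contains the main result,
Theorem~\ref{main}. Sections~4.1 and~4.2 use it to recover the base measure, the
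hyperparameters and the kernel. Theorem~\ref{general} shows in particular that the
infinitely many ambiguities left by Theorem~\ref{main} reduce to a single scalar when
the L\'evy density is unrestricted. Section~4.3 shows that three observations are not
enough, and Section~4.4 treats Poisson counts. Section~5 gives posterior consistency.

\subsection{Hierarchical spike and slab Indian Buffet processes}
We recall the construction of~\cite[Section 2]{JLP}, with a common L\'evy density
$\rho$ for all groups. Let $B_0=\sum_k\tau_k\delta_{Y_k}$, where $\tau_k>0$ and
$\sum_k\tau_k<\infty$. Until Section~5 we regard $B_0$ as an unknown parameter. For
each group $j$ and feature $k$, let $(s_{j,k,l})_l$ be the points of a Poisson process
with mean $\tau_k\rho$, independently over $(j,k)$. Item $i$ of group $j$ gives
feature $k$ the entry $\sum_lA^{(i)}_{j,k,l}$. The summands are conditionally
independent spike and slab variables, and $A^{(i)}_{j,k,l}$ is non-zero with
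probability $\pi_A(s_{j,k,l})<1$. Set
\[
\varrho_n=\int\pi_A(s)^n\rho(s)\,ds,\qquad
\psi(m)=\int\big(1-[1-\pi_A(s)]^m\big)\rho(s)\,ds,
\]
and assume $0<\varrho_1<\infty$. Call feature $k$ \emph{present} in an item if some
summand is non-zero. The groups are iid, so we drop the index $j$. The conditional
probability of presence, $p_k$, satisfies
\begin{equation}\label{pk}
1-p_k=\prod_l[1-\pi_A(s_{k,l})],\qquad \E(1-p_k)^m=e^{-\tau_k\psi(m)}.
\end{equation}
We consider four choices for the vector $z=(z_k)$ that is passed to the kernel.
\begin{enumerate}
\item[(H1)] \emph{The Beta process HIBP of}~\cite{TJ}. Here $z_k$ is
$\mathrm{Bernoulli}(p_k)$ and, in place of~\eqref{pk}, the $p_k$ are independent
$\mathrm{Beta}(c\tau_k,c(1-\tau_k))$ variables, with $c>0$ and $\tau_k<1$.
\item[(H2)] \emph{Presence in a spike and slab HIBP.} Here $z_k$ is
$\mathrm{Bernoulli}(p_k)$ with $p_k$ as in~\eqref{pk}, for any slab and any $\rho$.
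\item[(H3)] \emph{Bernoulli HIBP counts.} Here $z_k=\sum_lA_{k,l}$ with
$A\,|\,s\sim\mathrm{Bernoulli}(s)$.
\item[(H4)] \emph{Poisson HIBP counts.} Here $A\,|\,s\sim\mathrm{Poisson}(rs)$, so that
$z_k$ is $\mathrm{Poisson}(\lambda_k)$ with $\lambda_k=r\sum_ls_{k,l}$.
\end{enumerate}
In (H1) and (H2), random loadings whose laws do not vary across groups can be
integrated into the kernel.

\section{HIBP observed through an unknown kernel}
\subsection{Hierarchical feature models}
A \emph{model} $\cM$ consists of a countable set $\cK$ of features, independent random
probability mass functions $(G_k,k\in\cK)$ on $\{0,1,\ldots\}$ with
$\sum_k(1-G_k(0))<\infty$ almost surely, and a kernel $\Phi$. Let $\cZ$ be the
countable set of finitely supported vectors $z$ with $\E G_k(z_k)>0$ for all $k$. The
kernel assigns to each $z\in\cZ$ a probability measure $\Phi_z$ on a measurable space
$\mathcal W$. A group draws $(G_k)$, and its observations are then iid from
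\[
P=\sum_{z\in\cZ}Q(z)\Phi_z,\qquad Q(z)=\prod_kG_k(z_k).
\]
The law of a group of size $M$ is $\PP_M=\E[P^{\otimes M}]$. This is what can be
learned from many groups of that size. The model is \emph{binary} if each $G_k$ is
$\mathrm{Bernoulli}(p_k)$. Primes will always refer to a second model $\cM'$ on the
same space $\mathcal W$.

Write $\Phi\nu=\sum_z\nu(z)\Phi_z$ for $\nu\in\ell^1(\cZ)$. The kernel is
\emph{injective} if $\Phi\nu=0$ implies $\nu=0$. For finite $\cZ$ this is linear
independence of the $\Phi_z$. By uniqueness of Fourier transforms, it holds when
$W=F(z)+\varepsilon$ in $\mathbb R^D$, for any one-to-one map $F$ and any independent
noise whose characteristic function has no zeros. By uniqueness of Laplace transforms,
it holds for vectors of independent Poisson counts with distinct mean vectors $F(z)$.

\subsection{Effects of features}
For a bounded measurable statistic $f$ on $\mathcal W$, let $X_f=\int f\,dP$ be its
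mean in a random group. Then
\begin{equation}\label{moments}
\int f_1\otimes\cdots\otimes f_M\,d\PP_M=\E[X_{f_1}\cdots X_{f_M}].
\end{equation}
All $L^p$ spaces below consist of functions of $(G_k)$. Let $\E_k$ integrate out
$G_k$, and say that $x\in L^2$ \emph{depends on} $k$ if $\E_kx\ne x$. The Hoeffding
decomposition~\cite{Hoeff} is the orthogonal sum $L^2=\bigoplus_TL_T$ over finite sets
$T\subset\cK$, with projections $\Pi_T=\prod_{k\in T}(I-\E_k)\prod_{k\notin T}\E_k$. A
variable that depends on no feature outside $S$ is a function of $(G_k,k\in S)$. Set
\[
C_T(f,g)=\E[\Pi_TX_f\cdot\Pi_TX_g].
\]
Thus $C_T(f,f)$ is the part of the between-group variance of $f$ that is due jointly
to the features in $T\neq\emptyset$. The family $(C_T)$ records which features act on
which statistics, and how strongly.

In a binary model with non-degenerate $p_k$, let $\xi_k$ be $p_k$ standardized to mean
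zero and variance one. Define the signed measures
\[
\Delta_T=\E\Big[P\prod_{k\in T}\xi_k\Big],\qquad\text{so that}\quad
C_T=\Delta_T\otimes\Delta_T .
\]
Here $\Delta_{\{k\}}$ is the standard deviation of $p_k$ times the change in the law
of $W$ when feature $k$ is switched from absent to present. The other $\Delta_T$ are
the interactions.

\subsection{Indecomposable features}
Two binary features can always be declared a single feature with four values, so some
notion of minimality is needed. Let $D_k$ be the linear span of $1$ and the variables
$G_k(n)$, $n\ge0$, and let $H_k$ be its closure in $L^2$. Call feature $k$
\emph{indecomposable} if $G_k$ is not almost surely constant and
\begin{equation}\label{indec}
x,y\in H_k\cap L^4\ \text{ and }\ xy\in H_k
\quad\Longrightarrow\quad x\text{ or }y\text{ is constant.}
\end{equation}

\begin{prop}\label{examples}
A binary feature is indecomposable if the support of $p_k$ has at least three points.
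All features in {\rm(H1)}, {\rm(H2)} and {\rm(H3)} are indecomposable.
\end{prop}
\begin{proof}
In the binary case $H_k$ consists of the affine functions of $p_k$, and a quadratic
polynomial with three roots is zero. This covers (H1). It also covers (H2), where
$-\log(1-p_k)$ is non-degenerate and infinitely divisible, and so has unbounded
support.

For (H3), regard the elements of $H_k$ as functions of the Poisson process
$N=\sum_l\delta_{s_{k,l}}$. Call $x$ \emph{affine} if there is a variable $\dot x$ with
\[
x(N+\delta_s)=x(N)+s\,\dot x(N)\qquad\text{for almost every }(N,s),
\]
where $s$ has the measure $\rho(s)ds$. The variable $G_k(n)$ is affine, with slope
$G_k(n-1)-G_k(n)\in D_k$. By the Mecke formula, a property that holds almost surely for
$N$ also holds for $N+\delta_s$ for almost every $(N,s)$. Hence an almost sure limit of
affine variables is affine, and the slopes converge almost surely. It follows that $x$
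and $\dot x$ are both affine for every $x\in H_k$.

Let $x,y,xy\in H_k$. Comparing coefficients of $s^2$ gives $\dot x\dot y=0$. An affine
function of $s$ that is non-zero at $0$ has at most one root. So, almost everywhere,
adding a point does not decrease the indicators of $\{\dot x\ne0\}$ and
$\{\dot y\neq0\}$. Square integrable Poisson functionals with this property have
non-negative covariance. This is the Harris--FKG inequality, in the form given by the
covariance identities of~\cite[Chapter 20]{LP}. The two events are disjoint, so one is
null, say $\dot x=0$. The Poincar\'e inequality~\cite[Chapter 18]{LP} now gives
$\mathrm{Var}(x)\le\tau_k\int s^2\rho(s)ds\;\E\dot x^2=0$. Finally,
$G_k(0)=\prod_l(1-s_{k,l})$ is not constant.
\end{proof}

\section{Identification of the features from four observations}
Let $H$ be the closed linear span in $L^2$ of the products $\prod_{k\in T}x_k$, with
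$T$ finite and $x_k\in D_k$. Let $V$ be the closure in $L^4$ of the linear space
$\{X_f\}$. The plan is as follows. Four observations reveal which products of elements
of $H$ remain in $H$, and a product remains in $H$ only if its factors depend on
disjoint sets of features.

\begin{lem}\label{dense}
We have $V\subset H$. If $\Phi$ is injective, then $V$ contains all the products
$\prod_{k\in T}x_k$ with $x_k\in D_k$, and so is dense in $H$.
\end{lem}
\begin{proof}
Each $Q(z)$ is a bounded limit of such products, and $X_f=\sum_zQ(z)\Phi_z(f)$
converges boundedly. Hence $V\subset H$. Now let $\eta\in L^{4/3}$ satisfy
$\E[\eta X_f]=0$ for all $f$. Then $\nu(z)=\E[\eta Q(z)]$ is summable and $\Phi\nu=0$,
so $\nu=0$. Therefore $\eta$ annihilates $\sum_zg(z)Q(z)$ for every bounded $g$. Each
product has this form, and the Hahn--Banach theorem places it in $V$.
\end{proof}

\begin{lem}\label{isometry}
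Suppose that $\Phi$ is injective and $\PP_4=\PP_4'$. Then $X_f\mapsto X_f'$ extends to
a linear isometry $U:H\to H'$ with $U1=1$, which maps $V$ onto $V'$ and satisfies
\begin{equation}\label{four}
\E[Ux_1\,Ux_2\,Ux_3\,Ux_4]=\E[x_1x_2x_3x_4],\qquad x_1,\ldots,x_4\in V.
\end{equation}
Moreover,
\begin{equation}\label{product}
x,y\in V\ \text{ and }\ xy\in H\quad\Longrightarrow\quad Ux\,Uy=U(xy).
\end{equation}
\end{lem}
\begin{proof}
By~\eqref{moments}, with some $f_i$ equal to $1$ where needed, $X_f\mapsto X_f'$ is
well defined and preserves all mixed moments of order at most four. It is thus an
isometry in both $L^2$ and $L^4$. The extensions and~\eqref{four} follow from
Lemma~\ref{dense} and H\"older's inequality. For $x,y,w\in V$, expanding the square and
using~\eqref{four} gives
\[
\E(Ux\,Uy-Uw)^2=\E(xy-w)^2 .
\]
Let $w\to xy$ in $L^2$ to obtain~\eqref{product}.
\end{proof}

The next lemma carries the condition~\eqref{indec} from one feature to infinitely
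many.

\begin{lem}\label{separate}
Suppose that all features are indecomposable. If $x,y\in H\cap L^4$ and $xy\in H$, then
there is no feature on which both $x$ and $y$ depend.
\end{lem}
\begin{proof}
Write $\omega=(G_k)$. Let $\omega^F$ be obtained by replacing the coordinates in a
finite set $F$ by those of an independent copy of $\omega$. For each $l$, the space $H$
lies in the tensor product of $H_l$ with the $L^2$ space of the other coordinates.
Hence, for almost every value of those coordinates, an element of $H$ belongs to $H_l$
as a function of $G_l$. By Fubini's theorem the same holds for $H\cap L^4$ and
$H_l\cap L^4$.

Fix a feature $m$, and put $u=x-\E_mx$ and $v=y-\E_my$. Both lie in $H\cap L^4$. Apply
\eqref{indec} to $x$ and $y$ as functions of $G_m$. For almost every value of the other
coordinates, one of $u,v$ then vanishes as a function of $G_m$. Therefore
\begin{equation}\label{decouple}
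u(\omega)\,v(\omega^F)=0\quad\text{almost surely}
\end{equation}
holds for $F=\{m\}$.

Suppose that~\eqref{decouple} holds for $F$, and let $l\notin F$. Fix all variables
except the shared coordinate $G_l$. The two factors are then elements of
$H_l\cap L^4$ whose product is $0\in H_l$. By~\eqref{indec} one factor is constant, so
one factor vanishes as a function of $G_l$. Hence~\eqref{decouple} holds for
$F\cup\{l\}$, and by induction for every finite $F\ni m$.

Writing $\E_F=\prod_{k\in F}\E_k$, we obtain $\E\big[\E_F|u|\cdot\E_F|v|\big]=0$. Let
$F\uparrow\cK$. By reverse martingale convergence in $L^2$ and the zero--one law, the
left side tends to $\E|u|\,\E|v|$. Thus $u=0$ or $v=0$.
\end{proof}

We can now give the main result. Given disjoint sets $S_k\subset\cK'$, $k\in\cK$, write
$T'\sim T$ if the finite set $T'$ is contained in $\bigcup_{k\in T}S_k$ and meets $S_k$
for every $k\in T$.

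\begin{thm}\label{main}
Let $\cM$ and $\cM'$ have finitely or countably many features, all indecomposable, as
in {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. Suppose that $\Phi$ is injective and that
$\PP_4=\PP_4'$.
\begin{enumerate}
\item[(i)] With no condition on $\Phi'$, there are disjoint non-empty sets
$S_k\subset\cK'$, $k\in\cK$, such that
\[
C_T=\sum_{T'\sim T}C'_{T'}\quad\text{for every finite }T\subset\cK,
\]
and $C'_{T'}=0$ unless $T'\subset\bigcup_kS_k$. In particular $|\cK'|\ge|\cK|$.
\item[(ii)] If $\Phi'$ is also injective, there is a bijection $\sigma:\cK\to\cK'$ with
$C'_{\sigma(T)}=C_T$ for every finite $T$.
\item[(iii)] If in addition both models are binary, there are signs $\epsilon_k$ with
$U\xi_k=\epsilon_k\xi'_{\sigma(k)}$. Consequently
\[
\Delta'_{\sigma(T)}=\Big(\prod_{k\in T}\epsilon_k\Big)\Delta_T,\qquad
\E(\xi'_{\sigma(k)})^3=\epsilon_k\,\E\xi_k^3,\qquad
\E(\xi'_{\sigma(k)})^4=\E\xi_k^4 .
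\]
\end{enumerate}
\end{thm}
\begin{proof}
Let $S_k$ be the set of features of $\cM'$ on which $Ux$ depends for some $x\in D_k$.
Since $U$ preserves variances, $S_k\ne\emptyset$. Take $k\ne l$, $x\in D_k$ and
$y\in D_l$. Then $xy\in H$, so $Ux\,Uy\in H'$ by~\eqref{product}. Lemma~\ref{separate},
applied in $\cM'$, shows that $S_k\cap S_l=\emptyset$.

The space $H$ is the orthogonal sum of the spaces $H_T=H\cap L_T$, and $H_T$ is the
closed span of the products $\prod_{k\in T}x_k$ with $x_k\in D_k$ centered. All partial
products lie in $V$, so repeated use of~\eqref{product} gives
$U\prod_kx_k=\prod_kUx_k$. Each $Ux_k$ is a centered function of the features in $S_k$.
Hence
\[
UH_T\subset L'_{[T]}:=\bigoplus_{T'\sim T}L'_{T'} .
\]
The spaces $L'_{[T]}$ are mutually orthogonal. So $X_f'=UX_f$ lies in their sum, and
its projection on $L'_{[T]}$ is $U\Pi_TX_f$. Taking inner products proves (i).

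Now let $\Phi'$ be injective. Then $U$ is onto $H'$, so $UH_T=H'\cap L'_{[T]}$, and
\eqref{product} also holds for $U^{-1}$. For each $m\in\cK'$ choose a non-zero centered
$x'_m\in D'_m$. It lies in $L'_{\{m\}}$ and in the range of $U$, so $m$ belongs to some
$S_k$. Suppose that $S_k$ contains two features $m\ne n$. Then $x'_m$, $x'_n$ and
$x'_mx'_n$ all lie in $H'\cap L'_{[\{k\}]}=UH_{\{k\}}$. Thus $U^{-1}x'_m$ and
$U^{-1}x'_n$ are non-constant elements of $H_k\cap L^4$ whose product
$U^{-1}(x'_mx'_n)$ is in $H_k$. This contradicts~\eqref{indec}. So the $S_k$ are
singletons that partition $\cK'$, which proves (ii).

In the binary case $H_{\{k\}}$ is spanned by $\xi_k$, so
$U\xi_k=\pm\xi'_{\sigma(k)}$. The remaining statements follow from~\eqref{four} and
\eqref{product}.
\end{proof}

\begin{rem}
Statement (i) covers overfitted models, and it cannot be improved. In (H2), replace an
atom of $B_0$ by two atoms with the same total mass, and let the kernel record only
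whether at least one of the two is present. By superposition of Poisson processes, no
$\PP_M$ changes.
\end{rem}
\begin{rem}
For finitely many binary features, the product measures $Q$ lie on a Segre variety,
which is cut out by quadrics~\cite{Harris}. Lemma~\ref{isometry} says that $\PP_4$
determines these quadrics. The use of four observations to test a quadratic identity
has a precedent in the determinedness results of~\cite{VS}.
\end{rem}
\begin{rem}
For finitely many binary features, the $p_k$ need not be independent. It is enough
that in each model no non-zero polynomial of degree at most two in each variable
vanishes almost surely at $(p_k)$. Lemmas~\ref{dense} and~\ref{isometry} do not use
independence, and Lemma~\ref{separate} is replaced by the fact that degrees add under
multiplication. So the polynomials $Up_k$ involve disjoint non-empty sets of variables.
If both kernels are injective, then $2^{|\cK|}=\dim H=2^{|\cK'|}$, and each $Up_k$ is
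an affine function of a single $p'_m$.
\end{rem}

\section{Identification of $B_0$, the hyperparameters and the kernel}
For binary models, Theorem~\ref{main} leaves one affine map undetermined for each
feature. We now use the structure of the HIBP to remove these maps. Features are
relabelled so that $\sigma$ is the identity, and $z\vee R$ denotes the coordinatewise
maximum.

\begin{lem}\label{kernel}
In the setting of Theorem~\ref{main}{\rm(iii)}, suppose that
$1-p_k'=(1-b_k)U(1-p_k)$, where $b_k\in[0,1)$ and $\sum_kb_k<\infty$. Then
$\Phi_z=\E\,\Phi'_{z\vee R}$ for all $z$, where the $R_k$ are independent
$\mathrm{Bernoulli}(b_k)$ variables.
\end{lem}
\begin{proof}
Let $\tilde Q$ be the product measure with probabilities
$\tilde p_k=1-(1-b_k)(1-p_k)$. It is the law of $Z\vee R$ when $Z\sim Q$. Since
$U\tilde p_k=p_k'$, \eqref{product} and bounded convergence give $U\tilde Q(z)=Q'(z)$.
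Hence $U\sum_z\tilde Q(z)\Phi_z'(f)=X_f'=UX_f$. As $U$ is one-to-one,
\[
\sum_zQ(z)g(z)=0\ \text{ almost surely,}\qquad g(z):=\Phi_z(f)-\E\,\Phi'_{z\vee R}(f).
\]
Condition on $(p_k,k\in F)$ for a finite set $F$. This gives a polynomial, affine in
each variable, that vanishes almost surely and is therefore zero. Its values on
$\{0,1\}^F$ are the conditional means of $g(Z)$ given $(Z_k,k\in F)$, for $Z\sim\E Q$.
By martingale convergence $g(Z)=0$ almost surely. Every $z\in\cZ$ has positive
probability under $\E Q$, so $g=0$.
\end{proof}

\subsection{The Beta process HIBP}
\begin{thm}\label{beta}
Let $\cM$ and $\cM'$ be of type {\rm(H1)}, with injective kernels and $\PP_4=\PP_4'$.
After relabelling the features, and interchanging presence and absence for finitely
many of them, $c=c'$, $\tau_k=\tau_k'$ for all $k$, and $\Phi=\Phi'$. No interchange is
needed if all weights in both models are below $1/2$.
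\end{thm}
\begin{proof}
We use Pearson's classical formulas. The skewness $\gamma$ and kurtosis $\kappa$ of
$\mathrm{Beta}(c\tau,c(1-\tau))$ satisfy
\[
\gamma=\frac{2(1-2\tau)\sqrt{c+1}}{(c+2)\sqrt{\tau(1-\tau)}},\qquad
c+3=\frac{3(\gamma^2+4)}{3\gamma^2+6-2\kappa}.
\]
By Theorem~\ref{main}(iii), $c=c'$. Since $\gamma$ is strictly decreasing in $\tau$, we
have $\tau_k'=\tau_k$ if $\epsilon_k=1$ and $\tau'_k=1-\tau_k$ if $\epsilon_k=-1$. Both
sequences are summable, so the second case occurs finitely often. After those
interchanges $Up_k=p_k'$ for all $k$. Apply Lemma~\ref{kernel} with $b_k=0$.
\end{proof}

\subsection{General spike and slab HIBP}
In (H2) the model is unchanged when $(B_0,\rho)$ is replaced by $(tB_0,\rho/t)$. We
remove this symmetry by setting $\varrho_2=1$. The slab and the L\'evy density are
otherwise unknown and unrestricted.

\begin{thm}\label{general}
Let $\cM$ and $\cM'$ be of type {\rm(H2)}, with infinitely many features, injective
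kernels and $\varrho_2=\varrho_2'=1$. Suppose that $\PP_4=\PP_4'$.
\begin{enumerate}
\item[(i)] Then $\varrho_3=\varrho_3'$ and $\varrho_4=\varrho_4'$.
\item[(ii)] There is a finite set $\mathcal E\subset(0,\infty)$, depending only on
$(\varrho_3,\varrho_4)$, with the following property. If no $\tau_k$ lies in
$\mathcal E$, then after relabelling $\tau_k'=\tau_k$ for all $k$. If
$\delta=\varrho_1'-\varrho_1\ge0$, then moreover
\begin{equation}\label{background}
\Phi_z=\E\,\Phi'_{z\vee R},\qquad
R_k\overset{ind}\sim\mathrm{Bernoulli}(1-e^{-\delta\tau_k}).
\end{equation}
If $\delta<0$, the same holds with the two models exchanged.
\end{enumerate}
Conversely, let two {\rm(H2)} specifications have the same weights, with
$\varrho_n=\varrho_n'$ for $2\le n\le M$ and $\delta\geq0$. For every injective
$\Phi'$, the kernel~\eqref{background} is injective and gives $\PP_M=\PP_M'$.
\end{thm}
\begin{proof}
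Put $y_k=e^{\tau_k\varrho_1}(1-p_k)$, and
\[
a=3-\varrho_3\in(2,3),\qquad b=6-4\varrho_3+\varrho_4 .
\]
By~\eqref{pk}, the first four moments of $y_k$ are $1,v,v^a,v^b$, where
$v=e^{\tau_k}$. Its skewness and kurtosis are therefore
\[
\gamma(v)=\frac{v^a-3v+2}{(v-1)^{3/2}},\qquad
\kappa(v)=\frac{v^b-4v^a+6v-3}{(v-1)^2}.
\]
The idea is that all features lie on one curve $(\gamma,\kappa)$, that the rare
features determine this curve, and that its far end determines $a$ and $b$.

\emph{The curve.} Differentiation gives
\[
\frac{(v-1)^{5/2}}{v}\,\frac{d\gamma}{dv}
=\big(a-\tfrac32\big)v^{a-1}-av^{a-2}+\tfrac32 .
\]
The right side vanishes at $v=1$, and for $v\geq1$ its derivative is at least
$v^{a-3}(3-a)/2>0$. Hence $d\gamma/dv>0$ on $(1,\infty)$. Also
$\gamma\sim-\varrho_3(v-1)^{-1/2}$ as $v\downarrow1$, and $\gamma\to\infty$ as
$v\to\infty$. So $\kappa=\mathsf K(\gamma)$ for a real analytic function $\mathsf K$ on
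$\mathbb R$. At $v=1$, the function $\gamma^{-2}$ is analytic with a simple zero, and
$\kappa/\gamma^2$ is analytic. Thus, for $\gamma$ near $-\infty$,
$\mathsf K(\gamma)/\gamma^2$ is a convergent power series in $\gamma^{-2}$.

\emph{The rare features.} Theorem~\ref{main}(iii) gives
\begin{equation}\label{match}
\gamma'(e^{\tau_k'})=\epsilon_k\gamma(e^{\tau_k}),\qquad
\kappa'(e^{\tau'_k})=\kappa(e^{\tau_k}),
\end{equation}
where the primes refer to $\cM'$. Both weight sequences tend to zero, so both
skewnesses tend to $-\infty$, and $\epsilon_k=1$ for large $k$. Hence $\mathsf K$ and
$\mathsf K'$ agree along a sequence tending to $-\infty$. The two power series then
coincide, and $\mathsf K=\mathsf K'$ on $\mathbb R$ by analyticity.

\emph{The far end.} We have
\begin{align*}
b-a-1&=\int\pi_A^2(1-\pi_A)(2-\pi_A)\,\rho\,ds>0,\\
b-2a+1&=\int\pi_A^2(1-\pi_A)^2\rho\,ds>0 .
\end{align*}
The first inequality and $a>2$ show that, as $v\to\infty$,
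\[
\gamma=v^{a-3/2}\Big(1+\frac{3+o(1)}{2v}\Big),\qquad
\kappa=v^{b-2}\Big(1+\frac{2+o(1)}{v}\Big).
\]
The second shows that $q=(b-2)/(a-3/2)$ exceeds $2$. Consequently, as
$\gamma\to\infty$,
\[
\mathsf K(\gamma)=\gamma^q\Big(1+\big(2-\tfrac32q+o(1)\big)\gamma^{-1/(a-3/2)}\Big),
\qquad 2-\tfrac32q\ne0 .
\]
So $\mathsf K$ determines $q$, then $a$, and then $b$. This proves (i).

\emph{The signs.} The function $\mathsf K(x)$ has order $x^q$ at $+\infty$ and order
$x^2$ at $-\infty$. The analytic function $\mathsf K(x)-\mathsf K(-x)$ therefore has
finitely many real zeros. Let $\mathcal E$ be the set of $\tau$ for which
$\gamma(e^\tau)$ is such a zero. If $\tau_k\notin\mathcal E$, then~\eqref{match} forces
$\epsilon_k=1$, and so $\tau_k'=\tau_k$. The variables $y_k$ and $y_k'$ now have the
same mean and variance, so $Uy_k=y_k'$. That is,
$1-p_k'=e^{-\delta\tau_k}U(1-p_k)$. Lemma~\ref{kernel} gives~\eqref{background}.

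\emph{The converse.} By~\eqref{pk}, the variables $e^{-\delta\tau_k}(1-p_k)$ and
$1-p'_k$ have the same first $M$ moments. Hence the patterns $Z\vee R$ of $M$ items in
$\cM$, with a new $R$ for each item, have the same joint law as the patterns of $M$
items in $\cM'$. This gives $\PP_M=\PP_M'$. For injectivity, identify patterns with
finite sets. Passing from $z$ to $z\vee R$ multiplies $\nu\{z:z\subset T\}$ by
$\Pr(R\subset T)>0$, and these sums over finite sets $T$ determine $\nu$ by M\"obius
inversion.
\end{proof}

The scalar $\delta$ has a simple meaning. It is the rate of a background activation,
identical in all groups, which may be attributed either to the prior or to the kernel.

\subsubsection{The stable-Beta and generalized gamma cases}
The two featured specifications of~\cite{JLP} are Bernoulli entries with the
stable-Beta density~\cite{TG}
\[
\rho(s)=\theta s^{-\alpha-1}(1-s)^{\beta+\alpha-1},\qquad 0<s<1,\quad
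0\le\alpha<1,\quad\beta>-\alpha,
\]
and $\mathrm{Poisson}(rs)$ entries with the generalized gamma density
$\rho(s)\propto s^{-\alpha-1}e^{-\zeta s}$.

\begin{cor}\label{families}
In the setting of Theorem~\ref{general}{\rm(ii)}, we have $\delta=0$, and hence
$\Phi=\Phi'$, in each of the following cases.
\begin{enumerate}
\item[(i)] Both models are stable-Beta. Then also $(\alpha,\beta)=(\alpha',\beta')$.
\item[(ii)] Both are generalized gamma. Then also
$(\alpha,\zeta/r)=(\alpha',\zeta'/r')$.
\item[(iii)] The specifications are arbitrary, and $\PP_M=\PP_M'$ for all $M$. Then
also $\psi=\psi'$.
\end{enumerate}
\end{cor}
\begin{proof}
In (i), $(1-\varrho_{n+1}/\varrho_n)^{-1}=(n+\beta)/(\alpha+\beta)$. The cases $n=2,3$
determine $(\alpha,\beta)$, and then $n=1$ determines $\varrho_1$.

In (ii), the function $m\mapsto\psi'(m)-\psi(m)-\delta m$ vanishes at $m=0,\ldots,4$,
so its second derivative has three zeros in $(0,4)$. Now $d^2\psi/dm^2$ is a negative
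multiple of $(m+\zeta/r)^{\alpha-2}$. The logarithm of the ratio of two such functions
is constant or has at most one critical point. So the two second derivatives are
identical, which gives equality of the parameters and $\psi'(m)-\psi(m)=\delta m$ for
all $m$. Both exponents are $o(m)$, so $\delta=0$.

In (iii), the proofs of Lemma~\ref{dense} and of~\eqref{four} apply with $L^M$ in place
of $L^4$, for every even $M\ge4$. So $y_k$ and $y_k'$ have the same moments of all
orders. By~\eqref{pk}, $\psi'(m)-\psi(m)=\delta m$ for all integers $m\geq0$, and again
$\delta=0$. The moments $\varrho_n$, $n\geq1$, then agree, and they determine $\psi$.
\end{proof}

\subsection{Three observations do not suffice}
\begin{prop}\label{three}
\begin{enumerate}
\item[(i)] Take three binary indecomposable features whose $p_k$ have a common law,
for instance {\rm(H1)} or {\rm(H2)} with equal weights. There are injective kernels
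$\Phi,\Phi'$ with $\PP_3=\PP_3'$ and a statistic $f$ such that $X_f=p_1$, while $X_f'$
depends on all three features. Thus Theorem~\ref{main} fails for $\PP_3$.
\item[(ii)] Every stable-Beta model of type {\rm(H2)} with index $\alpha'>0$ and an
injective kernel has the same $\PP_3$ as such a model with any prescribed index
$\alpha\in[0,\alpha')$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By Gauss quadrature there is a law with two atoms $u_0\ne u_1$, of weights
$w_0,w_1$, whose first three moments are those of $p_k$. For $s\in\{0,1\}^3$ let
$\nu_s=\bigotimes_k\mathrm{Bernoulli}(u_{s_k})$. These eight measures form a basis of
$\mathbb R^8$, and
\[
\E[Q^{\otimes3}]=\sum_sw_{s_1}w_{s_2}w_{s_3}\,\nu_s^{\otimes3}.
\]
Let $\Lambda$ be the linear map that exchanges $\nu_{100}$ and $\nu_{010}$ and fixes
the other six. It preserves total mass, and $\Lambda^{\otimes3}$ fixes
$\E[Q^{\otimes3}]$. On $\mathcal W=\{0,1\}^3$, put
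$\Phi_z=(1-t)\,\mathrm{Uniform}+t\delta_z$ and $\Phi'=\Phi\Lambda$. For small $t>0$
both are injective probability kernels, and $\PP_3=\PP_3'$. Choose $f$ with
$\Phi_z(f)=z_1$, so that $X_f=p_1$. Then $X_f'$ is affine in each $p_k$, and at
$p=(u_{s_1},u_{s_2},u_{s_3})$ it equals $u_n$ with $n=s_1s_3+s_2(1-s_3)$. It therefore
depends on all three features.

(ii) Fix $\varrho_2=1$ and $\varrho_3$. Then $\beta=(2-\alpha)/\varrho_3-2>-\alpha$ and
\[
\varrho_1=\frac1{\varrho_3}+\frac{1/\varrho_3-1}{1-\alpha},
\]
which increases with $\alpha$. Apply the converse in Theorem~\ref{general} with $M=3$.
\end{proof}

\subsection{Results for the Poisson HIBP}
In (H4), $H_k$ contains $\sum_n(1-t)^nG_k(n)=e^{-t\lambda_k}$ for $0\le t\le1$. By
uniqueness of Laplace transforms $H=L^2$, so~\eqref{indec} fails and a different
argument is needed. Call $\Phi$ \emph{bounded below} if
$\|\Phi\nu\|_{TV}\ge\eta\|\nu\|_1$ for some $\eta>0$ and all $\nu\in\ell^1(\cZ)$. This
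holds, for example, if there are disjoint sets $E_z$ with $\inf_z\Phi_z(E_z)>1/2$. For
$x$ in the positive cone $\ell^1_+(\cK)$, let $\Poi(x)$ be the law of independent
Poisson variables with means $x_k$.

\begin{thm}\label{poisson}
Let $\cM$ and $\cM'$ be of type {\rm(H4)}, with L\'evy densities of infinite mass and
kernels that are bounded below. Suppose that $\PP_3=\PP_3'$. Then there are a bijection
$\sigma$ and constants $c_k>0$ such that the map $h$ given by
$h(x)_{\sigma(k)}=c_kx_k$ satisfies
\[
\lambda'\overset{d}=h(\lambda),\qquad
\Phi\,\Poi(x)=\Phi'\,\Poi(h(x))\quad\text{for all }x\in\ell^1_+(\cK).
\]
\end{thm}
\begin{proof}
By Lemma~\ref{dense}, $X_f\mapsto X_f'$ extends to a unitary map $U$ between the two
$L^2$ spaces. Since $X_f$ is bounded, equality of third moments extends to
$\E[X_f\,xy]=\E[X_f'\,Ux\,Uy]$ for all $x,y\in L^2$. Hence $U(X_fx)=X_f'Ux$. By
induction $U(X_{f_1}\cdots X_{f_n})=X'_{f_1}\cdots X'_{f_n}$, so all mixed moments
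agree. The measures $P$ and $P'$ take values in the separable Banach space $\mathbb B$
spanned, in total variation, by the $\Phi_z$ and the $\Phi'_z$. The statistics $f$
generate its Borel $\sigma$-field. Thus $P\overset d=P'$.

Each $\lambda_k$ has support $[0,\infty)$, as for any driftless subordinator of
infinite activity~\cite[Section 24]{Sato}. By independence and summability, $\lambda$
has support $\ell^1_+$. The map $x\mapsto\Poi(x)$ is a homeomorphism of $\ell_+^1$ onto
a closed subset of $\ell^1(\cZ)$. Indeed it is Lipschitz. If $\Poi(x^n)$ converges, the
total counts are tight, so $\|x^n\|_1$ is bounded. Then
$x^n_k=\Poi(x^n)(e_k)/\Poi(x^n)(0)$ converges in $\ell^1$, where $e_k$ is the $k$th
unit vector. Since $\Phi$ is bounded below, the support of $P$ is exactly
$\{\Phi\,\Poi(x):x\in\ell_+^1\}$, and likewise for $P'$. Equality of the supports gives
a homeomorphism $h$ of the two cones with $\Phi\,\Poi(x)=\Phi'\Poi(h(x))$, and
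$\lambda'\overset d=h(\lambda)$.

Fix $m\in\cK'$ and $n\ge1$. As $\Phi'$ is bounded below, the Hahn--Banach theorem gives
a bounded linear functional on $\mathbb B$ that sends $\Phi'\nu$ to
$\sum_z(1-1/n)^{z_m}\nu(z)$. Let $g(z)$ be its value at $\Phi_z$. Then $g$ is bounded
and
\[
e^{-h_m(x)/n}=\sum_zg(z)\,\Poi(x)(z).
\]
Replace $x$ by $x+sy$, with $x,y\in\ell^1_+$ and $s\geq0$. The right side extends to an
entire function of $s$, bounded by $\|g\|_\infty e^{2|s|\,\|y\|_1}$. So
$e^{-h_m(x+sy)}$ extends to an entire function of exponential type that has an entire
$n$th root for every $n$. It therefore has no zeros, and by Hadamard's theorem
$h_m(x+sy)$ is affine in $s$.

It follows that $h_m(sx+ty)$ is affine in $s$, in $t$, and along $s=t$. Hence it is
jointly affine, and $h$ is an affine homeomorphism of the cones. Such a map fixes the
vertex and matches the extreme rays, which are the coordinate axes. Continuity gives
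the stated form.
\end{proof}

\begin{rem}
We do not know whether injectivity alone suffices in Theorem~\ref{poisson}. When the
kernel sees only which features are present, the Poisson HIBP is covered by
Corollary~\ref{families}(ii), which does require only injectivity.
\end{rem}

\section{Posterior consistency}
We return to the Bayesian setting of~\cite{JLP}, now with a prior on the kernel as
well. To be specific, take (H2) with the stable-Beta density and $\varrho_2=1$, and let
$\mathcal W$ be Polish. The parameter is
\[
\vartheta=(\alpha,\beta,(\tau_k),\Phi),\qquad\tau_1\ge\tau_2\ge\cdots>0,
\]
with the $\ell^1$ topology for the weights and weak convergence for each $\Phi_z$. Call
$\vartheta$ \emph{regular} if $\Phi$ is injective and the weights are distinct and
avoid $\mathcal E$. We observe $J$ independent groups of a fixed size $M\ge4$, and let
$J\to\infty$.

\begin{cor}\label{posterior}
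\begin{enumerate}
\item[(i)] If the prior gives probability one to a Borel set of regular parameters, the
posterior of $\vartheta$ is consistent at prior-almost every $\vartheta$.
\item[(ii)] Let the prior be carried by a compact set $\Theta$ of parameters with
injective kernels, all dominated by one $\sigma$-finite measure. The posterior is
consistent at every regular $\vartheta_0\in\Theta$ for which each Kullback--Leibler
neighborhood of $\PP_M$ has positive prior mass.
\end{enumerate}
\end{cor}
\begin{proof}
By Corollary~\ref{families}(i), a regular parameter shares $\PP_M$ with no other
parameter having an injective kernel. The ordering of the weights fixes the labels.

The map $\vartheta\mapsto\PP_M$ is weakly continuous. Indeed, by~\eqref{pk} the
probability of each configuration of the $M$ latent patterns is continuous in
$\vartheta$. Scheff\'e's lemma then gives continuity of their law in total variation,
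and the kernels converge weakly.

Doob's theorem~\cite[Chapter 6]{GV} states that the posterior is consistent at
prior-almost every parameter in an iid model indexed measurably and one-to-one by a
Borel subset of a Polish space. This gives (i). Schwartz's
theorem~\cite[Chapter 6]{GV} states that, under the Kullback--Leibler condition, the
posterior concentrates on weak neighborhoods of the true law. By compactness,
continuity and identifiability, each neighborhood of $\vartheta_0$ in $\Theta$ contains
the preimage of such a weak neighborhood. This gives (ii).
\end{proof}

Since $\mathcal E$ is finite, the condition on the weights holds almost surely when,
given $(\alpha,\beta)$, $B_0$ is a completely random measure with a L\'evy density of
infinite mass, such as the generalized gamma process. The condition on the kernel holds
for $\Phi_z=N(F(z),\Sigma)$ under any prior for which $F(z)-F(z^*)$ has a density
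whenever $z\ne z^*$. Thus the weights of the individual features and the whole
observation model can be learned from groups of four items. We have not considered
rates, which would require a quantitative form of injectivity.

\end{document}
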